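\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\llangle}{\langle\langle}
\newcommand{\rrangle}{\rangle\rangle}

\begin{document}

\title[All epimorphisms onto Heckoid groups]
{All epimorphisms from 2-bridge link groups onto Heckoid groups of non-integral slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57K10, 20F06}

\begin{abstract}
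Lee and Sakuma constructed meridian-preserving epimorphisms from $2$-bridge link groups onto Heckoid groups. We determine every epimorphism from a $2$-bridge link group onto a Heckoid group of a nontrivial $2$-bridge link, with no condition on meridians. Their construction is complete unless the source link has two components and the target is an odd Heckoid group of a knot. In that case there are four further families, one of which occurs only for a single Heckoid group of the trefoil. We also classify the generating pairs of these Heckoid groups up to Nielsen equivalence.
\end{abstract}
\maketitle

\section{Introduction}

The Heckoid groups $G(r;n)$ of a $2$-bridge link $K(r)$ go back to Riley \cite{Riley}, who found them among the Kleinian groups with two parabolic generators. Lee and Sakuma \cite{LS1} defined them as orbifold groups and extended Riley's construction of epimorphisms onto them. Their main theorem \cite[Theorem 2.3]{LS1} provides an epimorphism $G(K(s))\to G(r;n)$ preserving the upper meridian pair whenever $s$ or $s+1$ lies in the orbit of $\infty$ under a certain group $\Gamma(r;n)$.

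In \cite[Theorem 2.4]{LS2} they proved the converse for non-integral $r$ and even Heckoid groups, and they left the odd case open \cite[Remark 2.5(2)]{LS2}. Later Aimi, Lee, Sakai and Sakuma \cite{ALSS} proved Agol's announcement that a Heckoid group has a unique parabolic generating pair. These results do not restrict epimorphisms which send a meridian to an elliptic or loxodromic element.

For all non-integral $r$ and all $n$, we
(i) list all epimorphisms from $2$-bridge link groups onto $G(r;n)$ (Main Theorem \ref{main}),
(ii) decide for which targets the Lee--Sakuma condition is necessary for the existence of an arbitrary epimorphism (Corollary \ref{cor}), and
(iii) find all Nielsen classes of generating pairs of $G(r;n)$ (Theorem \ref{nielsen}).
The unrestricted converse turns out to be false for two-component links, and most of our work goes into finding all the exceptions.

For even Heckoid groups, (iii) is a case of a theorem of Pride \cite{Pride}, and for $r=1/2$ it is contained in the classification of generating pairs of Fuchsian groups \cite{FR}. The decomposition of the relator which we use is that of \cite{LS0,LS2}. Our angle count in van Kampen diagrams follows an idea of Duncan and Howie \cite{DH}. Our count of cycles in graphs is modelled on the stackings of Louder and Wilton \cite{LW} (see also \cite{HW}), and it is combined with Stallings folds \cite{Stallings}.

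The results are stated in Section \ref{statements}. Section \ref{sec:tree} describes the relator in terms of a directed tree, and Section \ref{sec:spelling} proves a spelling theorem. Generating pairs are classified in Section \ref{sec:nielsen}. Section \ref{sec:product} locates the image of the product of the two meridians, and Section \ref{sec:proof} finishes the classification.

\section{Main results}
\label{statements}

Let $n>1$ be an integer or a half-integer, put $m=2n$, and let $r=q/p$ be a non-integral rational number in lowest terms. Since $G(r;n)\cong G(\pm r+1;n)$, we assume, unless otherwise stated, that
\[
0<r<1\quad\text{and}\quad pq\ \text{is even}.
\]

We recall the definitions of \cite[Section 3]{LS1} in algebraic form. In the group
\[
\hat F=\langle P,Q,R \mid P^2,\ Q^2,\ R^2,\ (PQ)^2\rangle
\]
put $x=P$, $h=PQ$, $c=RQ$, $a=cx$ and $b=xc$. The subgroup $F=\langle a,b\rangle$ is the free fundamental group of the upper tangle, with meridian pair $(a,b)$. We have $\hat F=F\rtimes\langle x,h\rangle$, where $x$ interchanges $a$ and $b$, and $h$ inverts both. For $s\in\QQ$ with denominator $p'$, the loops $\beta_s$ and $\alpha_s$ of \cite{LS1} are represented by
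\[
w_s=\prod_{l=0}^{p'-1}c\,h^{\lfloor (l+1)s\rfloor-\lfloor ls\rfloor}
\qquad\text{and}\qquad u_s=w_s^2\in F .
\]
Thus $G(K(s))=\langle a,b\mid u_s\rangle$. We put $u_\infty=1$ and $w=w_r$, and we let $N$ be the normal closure of $w^m$ in $\hat F$. The Heckoid group is
\[
G=G(r;n)=FN/N .
\]
It is called even or odd according to the parity of $m$. For even $m$ it equals $\langle a,b\mid u_r^n\rangle$. If $mp$ is odd, then $w^m\in Fx$, so that $x$ and $c$ represent elements of $G$.

Let $\Gamma_\infty$ be the group of maps $s\mapsto\pm s+2l$ with $l\in\ZZ$. Let $\Gamma(r;n)$ be generated by $\Gamma_\infty$ and the parabolic automorphism of the Farey tessellation which rotates by $2n$ triangles about $r$. We use the following results, which also hold for integral $r$.

\begin{theorem}[{\cite[Theorems 2.2 and 2.4, and Section 6]{LS1}}]
\label{LS}
\ 
\begin{enumerate}
\item The group $\hat F/N$ is a Kleinian group in which $a$ and $b$ are parabolic, $h$ has order $2$, and $w$ has order $m$.
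\item If $s'\in\Gamma(r;n)s$, then $u_{s'}$ is conjugate to $u_s^{\pm1}$ in $G(r;n)$.
\end{enumerate}
\end{theorem}

We record an epimorphism $G(K(s))\to G$ as a triple $(s;A,B)$, where $A$ and $B$ are the images of $a$ and $b$. The standard isomorphisms of $2$-bridge link groups turn it into $(s;B,A)$ and $(s\pm1;A,B^{-1})$. Two epimorphisms are {\it equivalent} if they are related by these operations and by automorphisms of $G$. Finally, let $\Gamma^*$ be generated by $\Gamma_\infty$ and the reflection $\tau$ in the Farey edge joining $2/11$ to $5/27$.

\begin{maintheorem}
\label{main}
Up to equivalence, the epimorphisms from the groups $G(K(s))$, $s\in\QQ$, onto $G(r;n)$ are precisely the following. For all $r$ and $n$ there are the Lee--Sakuma epimorphisms
\begin{itemize}
\item[(I)] $(s;a,b)$ with $s\in\Gamma(r;n)\infty$.
\end{itemize}
If $mp$ is odd, there are in addition
\begin{itemize}
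\item[(II)] $(s;a,x)$ with $2s\in\Gamma(r;n)\infty$;
\item[(III)] $(s;a,a^{-1}x)$ with $s\in\Gamma(0;2)\infty$;
\item[(IV)] $(s;c^{(t+1)/2}x,\ xc^{(1-t)/2})$ with $s\in\Gamma(g/p;m)\infty$, whenever $r=2/p$ and $p=gt\pm1$ with $g\ge2$ even and $t\ge3$ odd;
\item[(V)] $(s;ab^{-1}a,a^{-1})$ with $s\in\Gamma^*\infty$, when $r=2/3$ and $n=3/2$.
\end{itemize}
\end{maintheorem}

\begin{corollary}
\label{cor}
Suppose that $n$ is an integer, or that $K(r)$ has two components, or that $K(s)$ is a knot. Then $G(K(s))$ maps onto $G(r;n)$ if and only if $s$ or $s+1$ lies in $\Gamma(r;n)\infty$. For each of the remaining targets, this criterion fails for $s=1/4$.
\end{corollary}

The first step in the proof is the following theorem.

\begin{theorem}
\label{nielsen}
If $mp$ is even, every generating pair of $G(r;n)$ is Nielsen equivalent to $(a,b)$. If $mp$ is odd, there are exactly two Nielsen classes of generating pairs, represented by $(a,b)$ and $(a,x)$.
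\end{theorem}

\begin{remark}
(1) Family (II) reflects the description of the odd Heckoid orbifold in \cite[Proposition 5.3(1)]{LS1}. Family (IV) comes from epimorphisms between Heckoid groups, such as $G(4/11;m)\to G(2/11;m/2)$. An example in family (V) is $s=\tau(\infty)=109/594$.

(2) As in \cite{LS2}, we exclude integral $r$. In that case $K(r)$ is the trivial knot and $G(r;n)$ is a free product of two cyclic groups. We make no claim about those targets.
\end{remark}

\section{Relator lines in a directed tree}
\label{sec:tree}

In this section and the next, the parity of $pq$ is arbitrary.

The conjugacy class of $u_s^{\pm1}$ in $F$ depends only on $\Gamma_\infty s$, and is preserved by $x$ and $h$. Let $\theta$ be the involution of $\hat F$ which fixes $a$ and $h$ and sends $x$ to $xh$. It sends $b$ to $b^{-1}$, $c$ to $ch$, and $w_s$ to $w_{s+1}$, which is conjugate to $w_{1-s}$.

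The group $\hat F$ acts on the Cayley tree $\TT$ of $F$. Its index $2$ subgroup $F^+=\langle c\rangle*\langle h\rangle$ contains $N$ and acts simply transitively on the edges. Direct the edges $F^+$-invariantly, so that $c$ translates forwards. Each vertex then has two incoming and two outgoing edges, and the elements outside $F^+$ reverse all directions. The passage of a reduced path through a vertex is
\begin{itemize}
\item {\it straight} if it reads $(ab)^{\pm1}$ or $(ba)^{\pm1}$;
\item a {\it turn} if it reads $a^{\pm1}b^{\mp1}$ or $b^{\pm1}a^{\mp1}$;
\item a {\it reversal} if it reads $a^{\pm2}$ or $b^{\pm2}$.
\end{itemize}
These types are $\hat F$-invariant, and the paths without reversals are the directed paths and their inverses. A {\it run} of a line is a maximal subpath with only straight passages. It is {\it complete} if the line turns at both of its ends.

The cyclic {\it sequence} $(e_1,\dots,e_l)$ stands for the cyclic word $c^{e_1}h\cdots c^{e_l}h$. Zero entries are removed by the rule $(e,0,e')=(e+e')$. If no entry is zero, the runs of the axis have lengths $|e_i|$. Adjacent runs meet in a turn if their entries have equal signs, and in a reversal otherwise. We write $[e]^j$ for $j$ consecutive entries $e$.

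A cyclic sequence of integers is {\it balanced} if the sum of any $L$ consecutive terms differs from $L$ times the mean by less than $1$. If such a sequence takes two values, the distances between successive occurrences of either value again form a balanced sequence (see \cite[Chapter 2]{Lothaire}). For $0\le s\le1$ the axis of $u_s$ has no reversals, and its turns form a balanced $0$--$1$ sequence of mean $s$. For $s>0$ its run lengths are therefore balanced, of mean $1/s$. Its runs of odd length are alternately of the types $(ab\cdots a)^{\pm1}$ and $(ba\cdots b)^{\pm1}$.

\begin{lemma}
\label{twist}
Define $\phi_{i,j}:F\to\hat F$ by $a\mapsto c^ix$ and $b\mapsto xc^j$. Then $\phi_{i,j}(u_s)$ arises from the word $w_s^2$ by replacing the letters $c$ alternately with $c^i$ and $c^j$.
\end{lemma}

\begin{proof}
Since $hch=xc^{-1}x$, the element $h$ inverts $c^ix$ and $xc^j$. So $\phi_{i,j}$ extends to $F\langle h\rangle$ by $h\mapsto h$. The extension sends $ch^\delta c=ah^\delta b$ to $c^ih^\delta c^j$.
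\end{proof}

A {\it relator line} is an $F^+$-translate of the axis of $w$. Its edges carry unique {\it phases} in $\{0,\dots,p-1\}$ such that phase $i$ is followed by phase $i+q \bmod p$, through a turn exactly when $i\ge p-q$. An edge and a phase determine a relator line. Elements outside $F^+$ also permute the relator lines, and change phase $i$ to $p-1-i$. The edges of phase $0$ or $p-1$ are called {\it special}. The two kinds of special edge alternate along a relator line.

\begin{lemma}
\label{order}
\ 
\begin{enumerate}
\item If two distinct relator lines share edges, the same one has the lower phase on all common edges. Hence their intersection contains at most one special edge of either line.
\item The phase orders on any three edges at a vertex extend to a total order on the relator lines through that vertex.
\item The stabilizer of the axis of $w$ in $F\langle w\rangle$ is $\langle w\rangle$.
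\end{enumerate}
\end{lemma}

\begin{proof}
(1) At a common passage both phases change by the same amount. On the common edges, the lower line never has phase $p-1$ and the upper line never has phase $0$.

(2) The lines through the vertex fall into four classes according to their pair of edges, and each class is ordered by (1). Each edge places one class entirely below another. These four comparisons form a cycle, so any three of them are consistent.

(3) The stabilizer in $F^+$ is $\langle w\rangle$. Hence the stabilizer in $\hat F$ is generated by two involutions with product $w$. These involutions and $w$ are all nontrivial in $\hat F/F\cong(\ZZ/2)^2$, so neither involution lies in $F\langle w\rangle$.
\end{proof}

Give the vertices of $\TT$ integer {\it heights} which increase by $1$ along each directed edge. Then $\hat F$ acts on heights. The elements $a$, $b$ and $x$ act as reflections, $c$ translates by $1$, and $N$ translates by multiples of $mp$.

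We choose representatives of orbits of slopes as follows. Let $\Gamma$ be a subgroup of $PGL(2,\ZZ)$ containing $\Gamma_\infty$, and let $\zeta\in\HH^2$ satisfy $0<\operatorname{Re}\zeta<1$. In each $\Gamma$-orbit there is a slope $q'/p'$ minimizing $|p'\zeta-q'|$, which we call {\it $\zeta$-minimal}. It lies in the closure of the Dirichlet domain of $\Gamma$ centered at $\zeta$, and in particular in $[0,1]\cup\{\infty\}$.

\section{A spelling theorem}
\label{sec:spelling}

The {\it area} of $g\in N$ is the least number of conjugates of $w^{\pm m}$ with product $g$.

\begin{theorem}
\label{spelling}
Let $1\ne g\in N$, let $z$ be a vertex of $\TT$, and let $i\in\{0,p-1\}$. Then $[z,gz]$ contains a segment of a relator line $\ell$ with $2m-2$ special edges, of which the first, in the direction of $\ell$, has phase $i$. Moreover, $vg$ has smaller area than $g$ for some generator $v$ of the stabilizer of $\ell$ in $N$.
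\end{theorem}

\begin{proof}
By Theorem \ref{LS}(1), $N$ acts freely on $\TT$. Attaching one disc to $\TT/N$ for each $N$-orbit of relator lines gives a simply connected complex. Take a van Kampen diagram of least area for the image of $[z,gz]$. The two sides of an interior edge have different phases, since otherwise two faces would cancel. Give a side of a face the value $0$ if it is on the boundary of the diagram. Otherwise give it the value $+1$ or $-1$, according as its phase is higher or lower than that of the opposite side.

Let $i=0$. Read each face in the direction of its edges. Mark a corner if the value increases there, or if the corner is at the base vertex or at a cut vertex. Assign the angle $0$ to marked corners and $\pi$ to the others.

Each interior vertex has two unmarked corners. For valence $2$ this follows from Lemma \ref{order}(1). At any other interior vertex there are two incoming edges, and each has a side of value $+1$. A boundary vertex which is neither the base vertex nor a cut vertex has an unmarked corner. Indeed, either it has valence $2$, or we take the $+1$ side of an incoming interior edge, or the $-1$ side of an outgoing one. So all vertices have nonpositive curvature, except that the base vertex has curvature at most $\pi$. By the Gauss--Bonnet formula, some face has at most one marked corner.

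The boundary of this face consists of three possibly empty arcs, with the values $+1$, $0$, $-1$ in this order. The middle arc is a subpath of the boundary path. The first arc has no edge of phase $0$, and the last has none of phase $p-1$. Hence the special edges outside the middle arc are at most one of phase $0$ followed by one of phase $p-1$. The middle arc therefore contains the required segment, and removing the face proves the last assertion. For $i=p-1$, mark decreases in place of increases.
\end{proof}

The sequence of $w$ splits as $(S_1,S_2)$, where $S_1$ extends from the edge of phase $0$ to that of phase $p-1$ (compare \cite[Proposition 4.5]{LS0}). Both parts are palindromes, by the symmetry $i\mapsto p-1-i$. Put $k=\lfloor p/q\rfloor$. If $q\ge2$, all entries are $k$ or $k+1$; the part $S_1$ begins and ends with $k+1$, and $S_2$ begins and ends with $k$. If $q=1$, then $S_1=(p)$ and $S_2$ is empty. Taking $z$ on the axis of $g$, we obtain the following.

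\begin{corollary}
\label{PV}
The axis of a nontrivial element of $N$ contains both
\begin{itemize}
\item[(P)] consecutive complete runs of lengths $(S_2S_1)^{m-2}S_2$, and
\item[(V)] consecutive runs, joined by turns, of lengths $(S_1S_2)^{m-2}S_1$, except that the first and the last may be longer.
\end{itemize}
If $q\ge2$, then {\rm(P)} contains a {\it peak} $(k,[k+1]^j,k)$, and {\rm(V)} contains a {\it valley} $(e,[k]^{j'},e')$, where $j,j'\ge1$ and $e,e'>k$.
\end{corollary}

For even $m$, the next proposition is \cite[Theorem 2.3]{LS2}.

\begin{proposition}
\label{standard}
We have $u_s\in N$ if and only if $s\in\Gamma(r;n)\infty$.
\end{proposition}

\begin{proof}
Let $qp_1-pq_1=1$ with $0<p_1<p$, and use the coordinate $\kappa$ given by $s=(q_1+\kappa q)/(p_1+\kappa p)$. The parabolic generator of $\Gamma(r;n)$ translates $\kappa$ by $\pm m$. Let $\zeta$ be the point with $\operatorname{Re}\kappa=-1/2$ on the Farey edge from $\kappa=0$ to $\kappa=-1$. By Theorem \ref{LS}, it suffices to show that $u_s\notin N$ for a $\zeta$-minimal slope $s\ne r,\infty$. Such a slope satisfies $0\le s\le1$ and $|\kappa+1/2|\le m/2$.

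Suppose that $u_s\in N$, and let a segment given by Theorem \ref{spelling} have $L$ passages and $T$ turns. Then $(m-2)p<L<(m-1)p$ and $|T-Ls|<1$. For $i=0$ we have $Lq-Tp=p-1$, so $s$ is less than $(T+1)/L$, which is the slope with $\kappa=1-m$. For $i=p-1$ we have $Lq-Tp=1-p$, so $s$ is greater than $(T-1)/L$, which is the slope with $\kappa=m-2$. Hence $|\kappa+1/2|>m-3/2\ge m/2$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{nielsen}}
\label{sec:nielsen}

Pride \cite{Pride} proved that $\langle a,b\mid u^n\rangle$, $n\ge2$, has a single Nielsen class of generating pairs if $u$ is neither primitive nor a proper power. This applies to $u_r$, because $G(K(r))$ is torsion-free and not cyclic. So we assume in this section that $m$ is odd. Then $G=E/N$, where
\[
E=F\langle w\rangle=
\begin{cases}
\langle c\rangle*\langle x\rangle & (p\text{ odd}),\\
\langle h\rangle*\langle ah\rangle*\langle bh\rangle & (p\text{ even}).
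\end{cases}
\]
In both cases $\chi(E)=-1/2$, and $E$ is transitive on the relator lines. The group $G/\llangle w\rrangle$ is not cyclic. For odd $p$ this follows from its dihedral action on heights modulo $p$, and for even $p$ from its homology modulo $2$.

Subdivide the edges of $\TT$ at their midpoints, so that $E$ acts freely on edges; lengths are still measured in the original edges. A {\it graph} $\Delta$ will mean a finite connected graph of groups, with trivial edge groups and vertex groups of order at most $2$, together with
\begin{itemize}
\item a homomorphism $\psi:\pi_1\Delta\to E$ which is injective on vertex groups;
\item an equivariant combinatorial map from the Bass--Serre tree $\tilde\Delta$ to $\TT$.
\end{itemize}
Equivalently, it is the quotient of an ordinary graph over $\TT/F$ by an involution covering the generator of $E/F$. A {\it fold} is a pair of Stallings folds interchanged by this involution. Folds are surjective on $\pi_1$, and they can be performed until $\tilde\Delta$ embeds in $\TT$, in which case $\Delta$ is {\it immersed}. Valences and other local notions refer to $\tilde\Delta$. In sums over $\Delta$, vertices with nontrivial group have weight $1/2$. Thus $\sum(\val z-2)=-2\chi(\Delta)$.

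A {\it cycle of degree $d\ge1$} is a loop in $\Delta$ which represents a conjugate of $w^d$ and whose lifts map isomorphically onto relator lines. These lifts, indexed by the cosets of the cyclic group of the loop, are its {\it strands}. A {\it system} is a finite family of cycles such that the strands on each edge have distinct phases. An edge is {\it free} if it carries exactly one strand, and a system is {\it irreducible} if it has no free edge. We let $\Delta^*$ be the union of the cycles. Then $-\chi(\Delta^*)\le-\chi(\Delta)$ for a nonempty system, and equality implies that $\Delta$ is $\Delta^*$ with trees attached.

For a vertex $z$ of $\Delta^*$, let $\mu(z)$ be the number of strands through $z$ which are lowest on both of their edges at $z$, or highest on both. Call $z$ {\it full} if $\mu(z)<2$.

\begin{lemma}
\label{count}
Consider a nonempty irreducible system of total degree $d$, and measure valences in $\Delta^*$. The edges at a full vertex map onto four distinct edges of $\TT$, and
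\begin{equation}
\label{eq:count}
2d\le-2\chi(\Delta^*)+\sum_z(2-\mu(z))\le-4\chi(\Delta^*).
\end{equation}
If the first inequality is an equality, every maximal interval on which a strand is lowest (highest) contains an edge of phase $0$ (phase $p-1$). If the second is an equality, every vertex is bivalent or has $\val z=4$ and $\mu(z)=0$, and so $\Delta^*$ is immersed.
\end{lemma}

\begin{proof}
If the edges at $z$ have at most three images, order the relator lines of the strands by Lemma \ref{order}(2). A least and a greatest strand both contribute to $\mu(z)$, so $z$ is not full. It follows that $2-\mu(z)\le\val z-2$ at every vertex, which gives the second inequality and its equality case.

A strand is lowest but not highest at phase $0$, and highest but not lowest at phase $p-1$. So each of these two properties is gained or lost at least twice in each period, and there are at least $4d$ changes in all. Exactly $2\val z-2\mu(z)$ changes occur at $z$. This gives the first inequality and its equality case.
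\end{proof}

\begin{lemma}
\label{rigid}
Suppose that $\Delta=\Delta^*$ carries an irreducible system of total degree $d=-2\chi(\Delta)$, that the degree of each cycle divides $m$, and that $H=\psi(\pi_1\Delta)$ satisfies $HN=E$. Then $H$ has index $d$ in $E$, and $d\le2$.
\end{lemma}

\begin{proof}
By Lemma \ref{count} we have $\tilde\Delta\subset\TT$. We claim that a relator line $\ell$ is a strand if $\tilde\Delta$ contains a segment $I$ of $\ell$ with four special edges. Suppose not. One of the two middle special edges has phase $0$; let $J$ be the maximal arc through it whose interior vertices are bivalent. By Lemma \ref{order}(1), $I\cap J$ contains only one special edge of $\ell$, so $J\subset I$. The lowest strand on $J$ also has an edge of phase $0$ in $J$, by Lemma \ref{count}. This contradicts Lemma \ref{order}(1).

Now let $z$ and $gz$ be original vertices of $\tilde\Delta$, with $g\in N$. If $g\neq1$, the claim shows that the element $v$ of Theorem \ref{spelling} lies in $H$. Hence $g\in H$, by induction on area. Since $E=HN$, the group $H$ is transitive on the original vertices of $\tilde\Delta$. One of them has valence $4$, so $\tilde\Delta=\TT$ and $H$ has index at most $2$. The index is $\chi(H)/\chi(E)=d$.
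\end{proof}

Fix an epimorphism $\pi:F\to G$. A {\it model} is a graph with a system of cycles of degree $m$, called {\it cells}, and an epimorphism $F\to\pi_1\Delta/\llangle\text{cells}\rrangle$ which induces $\pi$. If there are $\nu$ cells and $j$ nontrivial vertex groups, homology modulo $2$ gives
\begin{equation}
\label{eq:rank}
-2\chi(\Delta)\le2\nu+2-j .
\end{equation}
A cell $v$ with a free edge can be {\it collapsed}, by deleting both. This gives a model $\Delta'$ with $\pi_1\Delta=\pi_1\Delta'*\langle v\rangle$. Conversely, any conjugate of $w^m$ can be added as a new cell, on a new circle joined to $\Delta$ by a new arc.

A {\it collision} is a pair of strands through one vertex with the same image in $\TT$. Folding a model without collisions gives a model. If $\psi(\pi_1\Delta)$ contains the $m$-th root of the image of a cell, then every maximal sequence of folds meets a collision, because in the immersed graph this root carries a strand to another with the same image.

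If two strands of one cell collide, Lemma \ref{order}(3) shows that the cell splits at that vertex into two cycles of degrees $d$ and $m-d$, where $0<d<m$.

\begin{lemma}
\label{three}
If some irreducible model has a collision, then there is a model with one cell which has both a collision and a free edge.
\end{lemma}

\begin{proof}
In an irreducible model with a collision, $\Delta^*$ is not immersed. So \eqref{eq:count} and \eqref{eq:rank} give $m\nu<-2\chi(\Delta^*)\le2\nu+2-j$. Hence
\begin{equation}
\label{eq:three}
m=3,\qquad \nu=1,\qquad j=0,\qquad \chi(\Delta^*)=\chi(\Delta)=-2 .
\end{equation}
Thus $\pi_1\Delta$ is free of rank $3$, and its quotient by the cell $v$ has two generators. By theorems of Magnus and Whitehead \cite[Corollary 5.14.2 and Theorem N3]{MKS}, this quotient is free and $v$ is primitive. So we can realize the same $\psi$ and $v$ by a new model, in which $v$ is an embedded circle joined by an arc to a wedge of two circles. The original collision shows that the image of $\psi$ contains the cube root of $\psi(v)$. Fold the new model. We show that it cannot become irreducible at or before the first collision, which proves the lemma.

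Suppose that it does. It then stays irreducible, and however we continue to fold, \eqref{eq:three} holds at the first collision. Since free groups of finite rank are Hopfian, all folds up to that time are isomorphisms on $\pi_1$. So each of them identifies two distinct vertices of $\Delta$. By \eqref{eq:count}, every irreducible stage satisfies
\begin{equation}
\label{eq:tight}
\sum(\val z-2)=4,\qquad \sum(2-\mu(z))\ge2
\end{equation}
in $\Delta^*$. Call a vertex {\it linear} if its strands can be totally ordered so that those of each edge form an interval, in the order of their phases. We prove that the folds can be chosen so that every irreducible stage has the following property.
\begin{itemize}
\item[$(*)$] One vertex of $\Delta^*$ is full and $4$-valent, and all others are linear.
\end{itemize}

The first irreducible stage arises by folding a free edge, with strand $\sigma$, onto another edge. The edges at the new vertex $z$ fall into two classes, and only $\sigma$ passes between the classes. By irreducibility each class has at least two edges. A class of exactly two edges contributes at least $1$ to $\mu(z)$, and contributes $2$ unless $\sigma$ is above or below all its other strands.

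Suppose that $z$ is full, say with no strand lowest on both of its edges. Passing repeatedly from an edge to the other edge of its lowest strand, we find a closed chain of edges. It lies in one class, and it has at least four edges by Lemma \ref{order}(2). Then \eqref{eq:tight} forces $\val z=6$ and $\mu(z)=0$, although the other class contributes to $\mu(z)$. So $z$ is not full. Now \eqref{eq:tight} shows that $\val z=4$ and $\mu(z)=2$, that another vertex is full and $4$-valent, and that the rest are bivalent. Since $\mu(z)=2$, the strand $\sigma$ lies above one class and below the other. Thus $z$ is linear, and $(*)$ holds.

Assume $(*)$ at some stage. By \eqref{eq:tight}, $\mu=0$ at the full vertex, $\mu=2$ and $\val\le4$ elsewhere, and the first inequality in \eqref{eq:count} is an equality. Let $e$ and $e'$ be edges of $\Delta^*$ at a vertex $o$ with the same image. Then $o$ is linear, and their strands form disjoint intervals, say with $e$ below $e'$. Since $\mu(o)=2$, the strands connect all edges at $o$. As $\val o\le4$, some third edge shares strands with both $e$ and $e'$. It contains the highest strand $\sigma$ of $e$ and the lowest strand $\sigma'$ of $e'$. By Lemma \ref{order}(1), all phases on $e$ are smaller than all phases on $e'$. In particular, $(*)$ excludes collisions.

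Any edge whose interval lies between those of $e$ and $e'$ has the same image as they do. So we may take the two intervals adjacent, and then $o$ remains linear when we fold $e$ and $e'$. The strand $\sigma$ is highest on $e$, is not highest on the third edge, and does not have phase $p-1$ on $e$. By Lemma \ref{count} it is still highest beyond the far end of $e$. That end is therefore linear, with greatest strand $\sigma$. Likewise the far end of $e'$ is linear, with least strand $\sigma'$. Concatenating the two orders shows that the new vertex is linear. A fold involving one of the attached trees does not change $\Delta^*$. Thus $(*)$ persists and no collision ever occurs, a contradiction.
\end{proof}

Suppose that a model carries one additional cycle $v_1$ which forms a system with the cells. Then
\begin{equation}
\label{eq:nofree}
v_1\text{ has no free edge.}
\end{equation}
Otherwise $\langle v_1\rangle$ would be a free factor of the two-generator group $\pi_1\Delta/\llangle\text{cells}\rrangle$, and $G/\llangle w\rrangle$ would be cyclic by Grushko's theorem.

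\begin{lemma}
\label{lift}
The epimorphism $\pi$ has a lift $F\to E$ whose image contains a conjugate of a nontrivial power of $w$.
\end{lemma}

\begin{proof}
Adding finitely many cells to the graph of any lift gives a model with $\psi$ onto $E$. Choose such a model with $\nu$ least. If $\nu=0$ we are done. Otherwise fold until there is a collision, and then collapse cells not involved in this collision for as long as possible.

Suppose that the colliding strands belong to different cells $v$ and $v'$, and that $v'$ has a free edge. Based at the collision, $v$ and $v'$ have the same image in $E$. So collapsing $v'$ does not change the image of $\psi$. Adding the previously collapsed cells again then contradicts the minimality of $\nu$.

In all other cases, using Lemma \ref{three} if there is no free edge, we get a model in which some cell collides with itself and has a free edge. Split this cell into two cycles. One of them, $v_1$, misses the free edge; let $d$ be its degree. Collapse the cell, keeping $v_1$ as an additional cycle. Continue to collapse cells along edges which are free for the whole system. By \eqref{eq:nofree} we reach an irreducible system consisting of $v_1$ and $\nu'$ cells, and
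\[
m\nu'+d\le-2\chi(\Delta^*)\le-2\chi(\Delta)\le2\nu'+2 .
\]
If $\nu'>0$, then $(m,\nu',d)=(3,1,1)$ and equality holds throughout. This contradicts Lemma \ref{rigid}, since the total degree is $4$. So $\nu'=0$, and $F\to\pi_1\Delta\to E$ is the required lift.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nielsen}]
Let $H$ be the image of the lift in Lemma \ref{lift}. We show that $H=E$ or $H=F$. Let $\Delta$ be the quotient of the minimal $H$-invariant subtree of $\TT$. A generator of the nontrivial stabilizer in $H$ of a relator line gives a system with one cycle, of degree $d$. It is irreducible by \eqref{eq:nofree}, so $1\le d\le-2\chi(H)\le2$. If $H\cong\ZZ*\ZZ/2$, Lemma \ref{rigid} gives $H=E$.

Otherwise $H$ is free of rank $2$, and $\Delta^*=\Delta$. At each vertex, the incoming and outgoing sides have at most two edges each and carry equally many strands. Since $HN=E$, we have $H\not\subset F^+$, so $\Delta$ cannot be directed coherently. This excludes a theta graph, in which the arc with the most strands would be alone on its side at both vertices. Thus $\Delta$ consists of two loops, of lengths $\lambda_1$ and $\lambda_2$, joined by an arc of length $\lambda_0\ge0$, and the two ends of each loop lie on the same side of its vertex.

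Put $\Lambda=\lambda_1+\lambda_2+2\lambda_0$. The cycle visits the two loops alternately, so $dp=l\Lambda$ for some $l\ge2$. The loops act on heights as reflections whose product translates by $\pm\Lambda$. Since $ab\in HN$ translates by $2$, the number $\gcd(\Lambda,p)$ divides $2$. Hence either $\Lambda=2$, or $\Lambda=4$ and $p=2l\equiv2\pmod4$.

In the second case $\lambda_1$ and $\lambda_2$ are odd, because $E=F\langle h\rangle$. Up to symmetry, $(\lambda_0,\lambda_1,\lambda_2)$ is $(0,1,3)$ or $(1,1,1)$. Consider the two passages inside the long loop, or the two passages at the ends of one loop, respectively. This pair recurs every four steps, always with the same number of turns. Since the pattern of turns has period $p\equiv2\pmod 4$, the intervening pairs have that number of turns too. Thus $2r$ is an integer, contrary to $p\ge4$. So $\Lambda=2$, and $H$ is a torsion-free subgroup of index $2$ in $E$. The only such subgroup not contained in $F^+$ is $F$.

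If $H=F$, the pair $(\pi(a),\pi(b))$ is Nielsen equivalent to $(a,b)$. If $H=E$, Grushko's theorem shows that $p$ is odd and that the pair is Nielsen equivalent to $(a,x)$.

It remains to distinguish these two pairs. Write $a=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $b=\left(\begin{smallmatrix}1&0\\ \lambda&1\end{smallmatrix}\right)$. The trace of the commutator is a Nielsen invariant, and it equals $2+\lambda^2$ for $(a,b)$ and $2-\lambda$ for $(a,x)$. Equality would give $\lambda=-1$ and $G\cong\ZZ/2*\ZZ/3$. This is impossible, since $G$ maps onto the dihedral group of order $2mp>6$.
\end{proof}

\section{The product of the two meridians}
\label{sec:product}

In this section $0<s<1/2$. The runs of $u_s$ have lengths in $\{t,t+\epsilon\}$, where $t\ge3$ is odd and $\epsilon=\pm1$. We need a description of $u_s$ which does not depend on a basis.

Identify a free group of rank $2$ with the fundamental group of $(\RR^2-\ZZ^2)/\ZZ^2$, and denote elements and their classes in $\ZZ^2$ by the same letters. By Nielsen's theorem, a basis is determined up to conjugation by its image in $\ZZ^2$. A basis gives a tiling by parallelograms, and a cyclic word lists the sides crossed by a path. Pull this path tight, to a geodesic in the completed universal cover of $\RR^2-\ZZ^2$. The result is independent of the basis, because linear maps preserve tight paths.

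A subword $yzy^{-1}$, where $y$ and $z$ are letters from different generators, forces the tight path through the lattice point common to the three sides crossed. We call that point a {\it pivot}. A {\it segment} is a part of the tight path between consecutive lattice points. Its {\it sign} is $0$ if its endpoints are on the same side of the original path. The sign is $+1$ if the first is on the left and the second on the right, and $-1$ in the opposite case. Reversing the path does not change signs.

Let $(A,B)$ be a basis and $C=A+B\in\ZZ^2$. A complete run of length $L\ge2$ in a word in $A$ and $B$ lies between two pivots. For even $L$ it gives $L/2-1$ segments $\pm C$ of sign $0$. For odd $L$ it gives one segment $\pm O$ of sign $\det(O,C)$, where $O=A+\frac{L-3}2C$ or $O=B+\frac{L-3}2C$ according to the type of the run. We read off the following.

\begin{lemma}
\label{polygon}
The tight path of $u_s(A,B)$ has these properties.
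\begin{enumerate}
\item Its segments of sign $0$ have vector $\pm C$.
\item The signs of the other segments alternate. Suppose that one has vector $O$, and replace $C$ by $-C$ if necessary so that its sign is $\det(O,C)$. Then all segments of that sign have vector $\pm O$, and those of the opposite sign have vector $\pm O'$, where $O'=(t-2)C-O$.
\item If the path sweeps an angle greater than $2\pi$ about a lattice point, then $u_s$ has a run of length $2$.
\end{enumerate}
\end{lemma}

\begin{proposition}
\label{productF}
Let $0<r<1/2$, with no parity condition, and let $\phi$ be an automorphism of $F$ with $\phi(u_s)\in N$. Then $\phi(ab)$ is conjugate to $(ab)^{\pm1}$.
\end{proposition}

\begin{proof}
Put $(A,B)=(\phi(a),\phi(b))$, $a=(1,0)$, $b=(0,1)$ and $C_0=(1,1)$. We must show that $C=\pm C_0$. If $\phi(u_s)$ has a complete run of even length at least $4$, this follows from Lemma \ref{polygon}(1). By (P), we are left with the case $q\ge2$, $k=2$, and the case $q=1$, $p$ odd. Put $2l+1=3$ or $2l+1=p$, respectively.

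By (P) there is a complete run of length $2l+1$, which by symmetry we take to be $((ab)^la)^{\pm1}$. It gives a segment $O=(l,l-1)$ of sign $+1$. So we may write $C=C_0+jO$ with $j\in\ZZ$. The part of the relator line contained in (V) has odd runs of both types. Hence $\phi(u_s)^{\pm1}$ also contains $a^{-1}(ba)^lb$ or $(ba)^lba^{-1}$. The segment leaving the pivot of this subword along the run points into the closed cone spanned by $(1,1)$ and $(l-1,l)$. Its direction is thus $C_0-\xi O$ with $0\le\xi\le1/(2l-1)$.

If $\xi=0$, the segment has sign $0$, and so $j=0$. If $\xi=1/(2l-1)$, it has sign $-1$. For intermediate $\xi$ it is parallel to neither $C$ nor $O$. So for $\xi>0$ it is parallel to $O'$, which gives $j=1/(t-2)-\xi\in(-1,1)$. Again $j=0$.
\end{proof}

We shall use the following rule for sequences, which holds modulo $(c^ph)^3$:
\begin{equation}
\label{eq:blow}
(e,\pm p,e')=(e\mp p,\ e'\mp p).
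\end{equation}

\begin{proposition}
\label{productE}
Let $mp$ be odd, and let $\phi:F\to E=\langle c\rangle*\langle x\rangle$ be an epimorphism with $\phi(u_s)\in N$. Then $\phi$ lifts to an isomorphism onto the free group $F(c,X)$, where $X\mapsto x$, which sends $ab$ to a conjugate of $c^{\pm1}$ or $X^{\pm1}$.
\end{proposition}

\begin{proof}
By Grushko's theorem, $(\phi(a),\phi(b))$ lifts to a basis $(A,B)$ of $F(c,X)$. Put $c=(1,0)$ and $X=(0,1)$. The lift can be changed by the maps
\begin{equation}
\label{eq:shear}
(\xi,\eta)\mapsto(\xi,\pm\eta+2l\xi),\qquad l\in\ZZ .
\end{equation}
So we assume that $C$ is neither vertical nor of the form $\pm(1,2l)$, and derive a contradiction. Write $\omega=\phi(u_s)$.

There is no vertical segment of sign $0$, and hence no subword $c^{\pm1}X^lc^{\mp1}$ with $|l|\ge2$. Thus no letter $c$ cancels when we pass to $E$, and $\omega\ne1$. In $E$ the subwords $cc$, $cxc$ and $cxc^{-1}$ give a straight passage, a reversal and a turn, respectively.

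Call a non-vertical segment {\it even} if it crosses an even number of horizontal sides in each vertical strip of the tiling. By \eqref{eq:shear}, a non-vertical segment can be given a vector $(u,v)$ with $0\le v\le u$. For $u\ge2$ it then crosses at most one horizontal side in each strip, and the total number of these crossings is $v$ plus its sign. Checking $u=1$ directly, we find that the even segments are
\[
\pm(1,2l)\ \text{of sign }0,\qquad
\pm(u,2lu+1)\ \text{of sign }{-1},\qquad
\pm(u,2lu-1)\ \text{of sign }{+1},
\]
where $u\ge1$. A complete run of $\omega$ of length $L\ge2$ lies between two pivots, and is covered by even segments of total width $L-1$.

Such a run exists by (P). So we may assume that there is a segment $O=(u,1)$ of sign $-1$, and that $C=(1,0)+jO$ with $j\ne0$. The vector $O'$ is not vertical, because $(t-2)(1+ju)=u$ is impossible. So there are no vertical segments at all.

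The segments $\pm O'$ are not even. Otherwise $O'=\pm(u',2lu'-1)$, where the equation $\det(O',O)=t-2$ shows that the sign is $+$ exactly when $l\le0$, and that $t-2=|u+u'-2luu'|$. The first coordinate $u\pm u'$ of $O+O'=(t-2)C$ would then have absolute value at most $t-2$, and the second coordinate would be even. This contradicts the assumption on $C$.

By Lemma \ref{polygon}(2), every complete run of length at least $2$ therefore has length $u+1$. The peak in (P) forces $k=u=1$. It also provides a complete run of length $1$, that is, a subword $(c^{-1}X^{\delta}cX^{\delta'}c^{-1})^{\pm1}$ with $\delta,\delta'=\pm1$. As no segment is vertical, $\delta'=-\delta$ and the angle at this pivot exceeds $2\pi$. By Lemma \ref{polygon}(3), the runs of $u_s$ have lengths $2$ and $3$. Hence $O=(1,1)$ is $\pm A$ or $\pm B$. After conjugation, interchange and simultaneous inversion, we have
\[
\phi(a)=cx=a,\qquad \phi(b)=a^{\nu-1}x ,
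\]
where $|\nu|\ge2$ by the assumption on $C$.

Write $u_s=\prod a^{\epsilon_l}b^{\delta_l}$. Then $\omega$ is conjugate to $\prod a^{e_l}x$, where $e_l=\nu\epsilon_l$ for the middle letter of a run $(bab)^{\pm1}$, and $e_l=\epsilon_l$ otherwise. Its axis reads $\cdots a^{e_1}b^{e_2}a^{e_3}\cdots$. The reversals cut the axis into single edges and longer paths. Each longer path has one straight passage coming from a run $(aba)^{\pm1}$ of $u_s$. If $\nu<0$, its first and last passages are straight as well. All its other passages are turns.

A valley has two straight passages, so $\nu<0$. The runs in (P) can contain only the middle straight passage, so $m=3$ and $r=(p-1)/p$. Now apply $\theta$, which interchanges straight passages and turns and replaces $r$ by $1/p$. The sequence of $\theta(\omega)$ consists of entries $\pm1$ and blocks $\pm(1,L,L',1)$. Here $L-1$ and $L'-1$ count the runs of length $2$ between successive odd runs of $u_s$, so $|L-L'|\le1$. Apply \eqref{eq:blow} once in each block containing $p$. Up to sign and order, such a block becomes $(1-p,\pm1,1)$ or $(2-p)$. The resulting sequence has no entry $0$ or $\pm p$, which contradicts (P) for the slope $1/p$.
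\end{proof}

\section{Proofs of Main Theorem \ref{main} and Corollary \ref{cor}}
\label{sec:proof}

We first study the maps $\phi_{i,j}$ with $i+j\in\{1,2\}$ and $i-j\ge3$. Let $0<s<1/2$, and let $t$ and $\epsilon$ be as in Section \ref{sec:product}. By Lemma \ref{twist}, the sequence of $\phi_{i,j}(u_s)$ arises from that of $u_s$ by replacing each even entry with $e$, and the odd entries alternately with $o_-$ and $o_+$, where
\[
e=\frac{(i+j)(t+\epsilon)}2,\qquad o_\pm=\frac{(i+j)t\pm(i-j)}2 .
\]
Note that $o_-<e<o_+$ and $e>0$.

\begin{lemma}
\label{values}
If $q\ge2$ and $\phi_{i,j}(u_s)\in N$, then odd entries occur and $o_-=0$.
\end{lemma}

\begin{proof}
Otherwise no entry vanishes, and negative entries are isolated. So the peak shows that $(k,k+1)$ is $(o_-,e)$ or $(e,o_+)$. In the first case the peak has two entries $o_-$ with no $o_+$ between them. In the second case the valley has two entries $o_+$ with no $o_-$ between them. Both are impossible.
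\end{proof}

\begin{lemma}
\label{torus}
Let $r=1/p$ with $p$ odd, and let $i$ be odd, with $i+j=2$ and $i>j$. If $\phi_{i,j}(u_s)\in N$, then $m=p=3$, $(i,j)=(3,-1)$ and $2/11<s<5/27$.
\end{lemma}

\begin{proof}
By (P), one of $o_\pm$ equals $p$. The other is $o=2t-p$, which satisfies $o\ne p$ and $o\equiv p\pmod4$. No two entries $p$ are adjacent, so $m=3$. Remove all entries $p$ by \eqref{eq:blow}. The new entries are among $e$, $e-p$, $o$, $o-p$ and $o-2p$, and none is zero. By (P) one of them is $\pm p$. This forces $e=2p$, and hence $o=3p-2\epsilon$.

Put $z=c^p$ and $y=z^2h$. Modulo $N$ we have $y=wz^{-1}w^{-1}$. Let $(n_l)$ be the balanced sequence counting the even runs between successive odd runs of $u_s$. Up to conjugation and modulo $N$,
\[
\phi_{i,j}(u_s)=\prod_l c^{o}h\,y^{n_{2l-1}}wy^{n_{2l}}
=\prod_l c^{p-2\epsilon}\cdot hz^{-n_{2l-1}}hz^{-n_{2l}}h .
\]
If all $n_l$ are positive, the last word has no complete run, contrary to (P). So $0$ occurs and all $n_l$ lie in $\{0,1\}$. For $(n_{2l-1},n_{2l})=(0,0)$, $(0,1)$, $(1,0)$, $(1,1)$, the factor after the dot equals $h$, $z^{-1}h$, $hz^{-1}$, $z$, respectively. If $(1,1)$ does not occur, no entry of the resulting sequence is divisible by $p$, again contrary to (P).

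So the zeros of $(n_l)$ are isolated. Two successive zeros at distance $D\ge2$ give one entry, namely $D(p-\epsilon)-2p$ for even $D$, and $D(p-\epsilon)-2p\pm1$ for odd $D$. These entries are nonzero modulo $4$. One of them must be $\pm p$, so $D(p-\epsilon)\in\{p\pm1,3p\pm1\}$ for some odd $D\ge3$. The only solution is $p=3$, $\epsilon=1$, $D=5$. Then $t=5$ and $o=7$, so $(i,j)=(3,-1)$. The distances $D$ have mean greater than $4$, so the mean $\bar n$ of $(n_l)$ lies in $(3/4,1)$. Hence $1/s=(5+6\bar n)/(1+\bar n)$ lies in $(27/5,11/2)$.
\end{proof}

\begin{lemma}
\label{hidden}
For $r=1/3$ and $m=3$, the set of $s\in\QQ\cup\{\infty\}$ with $\phi_{3,-1}(u_s)\in N$ is invariant under $\tau$.
\end{lemma}

\begin{proof}
Let $\sigma$ interchange the factors of $(\hat F/N)^2$. Define a homomorphism $\Theta$ from the free group on the symbols $c,h$ to $(\hat F/N)^2\rtimes\langle\sigma\rangle$ by
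\[
\Theta(c)=(c^3,c^{-1})\sigma,\qquad \Theta(h)=(h,h).
\]
Regard $w_s$ as the primitive element of slope $s$ in this free group, with $w_\infty=h$. By Lemma \ref{twist}, $\Theta(w_s)^2=(\phi_{3,-1}(u_s),\phi_{-1,3}(u_s))$. The two coordinates vanish together, since the two maps differ by interchanging $a,b$ and conjugating by $x$.

Consider the basis $V=c^6h$, $U=c^{-1}V^2$. With $z=c^3$ and $y=z^2h$, we have $\Theta(V)=(y,y)$ and $\Theta(U)=(cy^2,z^{-1}y^2)\sigma$. The relations $h^2=(zh)^3=1$ imply $y^2z^{-1}y^2=z$, as one checks in $PSL(2,\ZZ)$. After conjugating $\Theta$ by $(1,y^2)$, we therefore have
\[
\Theta(U)=(c,z)\sigma,\qquad \Theta(V)=(z^2h,z^2h),\qquad \Theta(V^{-1}U^6)=(hz^2,hz^2).
\]
Thus the automorphism $(U,V)\mapsto(U,V^{-1}U^6)$ changes $\Theta$ only by conjugation with $(z^2,z^2)^{-1}$. On homology it fixes $U=(11,2)$ and negates $3U-V=(27,5)$. So it acts on slopes as $\tau$.
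\end{proof}

The next lemma deals with words which can satisfy both (P) and (V) without being relations.

\begin{lemma}
\label{near}
Let $q\ge2$. Suppose that the sequence of $\omega$ is
\[
(k+2,[k]^{n_1},k+1,[k]^{n_2},k+2,[k]^{n_3},k+1,[k]^{n_4},\dots),
\]
where $(n_l)$ is balanced. Then $\omega\notin N$.
\end{lemma}

\begin{proof}
Suppose that $\omega\in N$. The runs in (P) include only one of length $k+1$. Hence $m=3$, $S_1=(k+1)$ and $S_2=[k]^{q-1}$, so that $w=cy^q$ with $y=c^kh$. Put $d_l=n_l+1-q$. By (V) some $d_l$ is $0$, so all $d_l$ lie in $\{0,\eta\}$ for some $\eta=\pm1$. We take $\eta=1$ if they all vanish. The element $\omega$ is conjugate to
\[
\prod_l y^{-q}f(d_{2l-1},d_{2l}),\qquad\text{where}\quad f(d,d')=wy^dwy^{d'}w .
\]
Modulo $N$ we may substitute
\begin{gather*}
f(0,0)=1,\qquad f(\eta,0)=cy^\eta c^{-1},\qquad f(0,\eta)=y^{-q}c^{-1}y^\eta cy^q,\\
f(1,1)=cy^{q+1}cy^{q+1}cy^q .
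\end{gather*}

Let $\eta=1$. The new word is a nontrivial power of $y$, or a product of words $cyc^{-1}$, $c^{-1}yc$ and $cy^{q+1}cy^{q+1}c$ separated by nonpositive powers of $y^q$. The separating power is trivial exactly when a final $c$ meets an initial $c$. In its sequence, each entry of absolute value greater than $k$ is positive and is followed by $[k]^q$ or by $-1$. This contradicts (V).

Let $\eta=-1$. By (P) the pair $(0,0)$ occurs, so by balance no two terms $-1$ are adjacent. The inverse of the new word is then a product of words $c^{\pm1}yc^{\mp1}$ separated by positive powers of $y^q$. Its sequence consists of pairs $(k\pm1,k\mp1)$, separated by one or more entries $k$. For $k\ge2$ this has no peak. For $k=1$, removing the zeros leaves only entries $1$, $3$ and $5$, and again there is no peak. This contradicts (P).
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main}]
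All the listed pairs generate $G$. We show that every epimorphism is equivalent to one given by a listed pair, and we determine the slopes for each pair. Replacing $s$ by a slope in $\Gamma_\infty s$ is harmless, as all the listed sets are $\Gamma_\infty$-invariant. Since $G$ is nonabelian, $2s$ is not an integer. So up to equivalence $0<s<1/2$. By Theorem \ref{nielsen}, the epimorphism is induced by a map $\phi$ which is either an automorphism of $F$ or, for odd $mp$, an epimorphism onto $E$.

We use the following consequence of Nielsen's theorem. If $(C,T)$ and $(A,B)$ are bases of a free group and $AB$ is conjugate to $C^{\pm1}$, then
\begin{equation}
\label{eq:normal}
(A,B)=(C^lT,\ T^{-1}C^{1-l})\quad\text{for some } l\in\ZZ,
\end{equation}
up to conjugation, interchange and simultaneous inversion. Note also that $\phi_{i,j}$ and $\phi_{j,i}$ give equivalent epimorphisms.

\medskip
{\bf Case 1: $\phi$ is an automorphism of $F$.}
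Applying $\theta$ if necessary, we assume $r\le1/2$ in place of the parity condition. If $\phi$ induces an automorphism of $G$, then Proposition \ref{standard} gives (I). This is always so for $r=1/2$. Indeed, every automorphism of $F$ extends to $F\langle h\rangle$, and preserves the commutator $u_{1/2}$, and hence its unique square root $w$, up to conjugation and inversion.

Let $r<1/2$. By Proposition \ref{productF} and \eqref{eq:normal}, with $(C,T)=(ab,a)$, we may assume that $\phi=\phi_{i,j}$ with $i$ odd, $i+j=2$ and $i\ge j$. If $i=j$, then $\phi$ is the identity. If $i>j$, then $o_-$ is odd, and Lemma \ref{values} gives $q=1$. For even $p$, the extension of $\phi$ to $F\langle h\rangle$ fixes $w=(ab)^{p/2}h$, so $\phi$ induces an automorphism of $G$. For odd $p$, Lemma \ref{torus} gives $m=p=3$ and $(\phi(a),\phi(b))=(aba,a^{-1})$.

For this last pair, the set of $s$ with $\phi(u_s)\in N$ contains $\infty$ and is $\Gamma^*$-invariant, by Lemma \ref{hidden}. It misses $(1/2,1)$, by Proposition \ref{productF} applied to $(1-s;aba,a)$. By Lemma \ref{torus} it meets $[0,1]$ only inside $(2/11,5/27)$. That interval contains no $\zeta$-minimal slope for $\zeta=1/2+\sqrt{-1}$. So the set is $\Gamma^*\infty$. Applying $\theta$ to return to $r=2/3$, we obtain (V).

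\medskip
In the remaining cases $\phi$ maps onto $E$. By Proposition \ref{productE}, some lift sends $ab$ to a conjugate of $X^{\pm1}$ or $c^{\pm1}$.

\medskip
{\bf Case 2: $ab$ is sent to a conjugate of $X^{\pm1}$.}
By \eqref{eq:normal} with $(C,T)=(X,cX)$, the pair is $(a,a^{-1}x)$ or $(xa,a^{-1})$. These are equivalent, so take the first. Then $\phi$ factors through $G(0;2)=\langle a,b\mid(ab)^2\rangle$. By Theorem \ref{LS}(2), the set of $s$ with $\phi(u_s)\in N$ is invariant under $\Gamma(0;2)$. This group is generated by $\Gamma_\infty$ and $1/s\mapsto1/s+4$, so each of its orbits meets $\{0,\infty\}\cup[1/2,1]$. The set misses $(1/2,1)$ by Proposition \ref{productE}, because $\phi(ab^{-1})=c^2x$ is conjugate to neither $x$ nor $c^{\pm1}$. So it equals $\Gamma(0;2)\infty$, and we obtain (III).

\medskip
{\bf Case 3: $ab$ is sent to a conjugate of $c^{\pm1}$.}
By \eqref{eq:normal} we may assume that $\phi=\phi_{i,j}$ with $i+j=1$ and $i>j$.

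If $i-j=1$, the pair is $(a,x)$. By Lemma \ref{twist}, $\phi(u_s)$ equals $w_{2s}$ or $u_{2s}$, according as the denominator of $s$ is odd or even. So $\phi(u_s)\in N$ implies $2s\in\Gamma(r;n)\infty$, by Proposition \ref{standard}. Conversely, $\Gamma(r;n)$ fixes the class $(q,p)\equiv(0,1)$ modulo $2$, so all slopes in $\Gamma(r;n)\infty$ have odd numerator. If $2s$ is one of them, then $s$ has even denominator and $\phi(u_s)=u_{2s}\in N$. This gives (II).

If $i-j\ge3$, Lemma \ref{values} shows that $i-j=t$. The pair is then the one in (IV), and $(o_-,e,o_+)=(0,(t+\epsilon)/2,t)$. Even runs occur in $u_s$, since otherwise $\phi(u_s)=c^t\notin N$. Cut the sequence of $\phi(u_s)$ once at each entry $e$: before it if the last preceding entry $o_\pm$ is $o_+$, and after it otherwise. These cuts are exactly the letters $h$ which survive the removal of the zeros. So two successive even runs at distance $D$ give one entry. For odd $D$ it is $(Dt+\epsilon)/2$. For even $D$ it is alternately $(Dt+\epsilon-1)/2$ and $(Dt+\epsilon+1)/2$.

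The distances form a balanced sequence whose mean $\gamma$ satisfies $1/s=t+\epsilon/\gamma$. By (P), an even distance $g$ occurs. Put $M=(gt+\epsilon-1)/2$. The entries are then $M$ and $M+1$, alternately, together with at most one further value $M+(1\pm t)/2$. So the peak gives $k\in\{M-1,M,M+1\}$. Lemma \ref{near} excludes $k=M-1$. If $k=M+1$, the peak has two entries $M+1$ with no $M$ between them, which is impossible. Hence $k=M$, and the entries in (P) alternate. Since (P) contains more than a period of $w$, we conclude that $q=2$ and $p=gt+\epsilon$. Moreover (P) now consists of $2m-3$ consecutive distances $g$, so that
\begin{equation}
\label{eq:gamma}
|\gamma-g|<\frac1{2m-3}\le\frac1m .
\end{equation}

Conversely, fix $r=2/p$ and $t$ with $p=gt+\epsilon$; this determines $g$ and $\epsilon$. The computation above shows that $\phi(u_{g/p})$ has the sequence $(M,M+1)$, and so is conjugate to $w$. Hence the map $F\to G$ factors through $G(g/p;m)$. By Theorem \ref{LS}, the set of $s$ with $\phi(u_s)\in N$ is invariant under $\Gamma(g/p;m)$ and does not contain $g/p$. It misses $(1/2,1)$ by Proposition \ref{productE}, because $\phi(ab^{-1})=c^ixc^{-j}x$.

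The parabolic generator of $\Gamma(g/p;m)$ translates the coordinate $\kappa=1/(\gamma-g)$ by $\pm2m$. Choose $\zeta$ on the geodesic $\operatorname{Re}\kappa=0$, which joins $1/t$ to $g/p$. A $\zeta$-minimal slope $s\ne\infty$ in our set would lie in $(0,1/2)$ and satisfy $|\kappa|\le m$, contrary to \eqref{eq:gamma}. So the set is $\Gamma(g/p;m)\infty$. This gives (IV) and completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We saw that the slopes in (II) have even denominator. The same holds in (III)--(V), because the groups appearing there are trivial modulo $2$. So only (I) occurs when $K(s)$ is a knot, or when $mp$ is even. This proves the first assertion.

Let $mp$ be odd. The slope $1/4$ lies in $\Gamma(0;2)\infty$, so $G(K(1/4))$ maps onto $G(r;n)$ by (III). On the other hand, $u_{1/4}$ and $u_{5/4}$ translate heights by $8$, which is not a multiple of $mp$. They are therefore not in $N$, and neither $1/4$ nor $5/4$ lies in $\Gamma(r;n)\infty$.
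\end{proof}

\begin{thebibliography}{99}

\bibitem{ALSS}
S. Aimi, D. Lee, S. Sakai and M. Sakuma,
{\it Classification of parabolic generating pairs of Kleinian groups with two parabolic generators},
arXiv:2001.11662.

\bibitem{DH}
A. J. Duncan and J. Howie,
{\it The genus problem for one-relator products of locally indicable groups},
Math. Z. {\bf 208} (1991), 225--237.

\bibitem{FR}
B. Fine and G. Rosenberger,
{\it Classification of all generating pairs of two generator Fuchsian groups},
London Math. Soc. Lecture Note Ser. {\bf 211}, Cambridge Univ. Press, 1995, 205--232.

\bibitem{HW}
J. Helfer and D. T. Wise,
{\it Counting cycles in labeled graphs: the nonpositive immersion property for one-relator groups},
Int. Math. Res. Not. (2016), 2813--2827.

\bibitem{LS0}
D. Lee and M. Sakuma,
{\it Epimorphisms between $2$-bridge link groups: homotopically trivial simple loops on $2$-bridge spheres},
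Proc. London Math. Soc. {\bf 104} (2012), 359--386.

\bibitem{LS1}
D. Lee and M. Sakuma,
{\it Epimorphisms from $2$-bridge link groups onto Heckoid groups (I)},
arXiv:1205.4631.

\bibitem{LS2}
D. Lee and M. Sakuma,
{\it Epimorphisms from $2$-bridge link groups onto Heckoid groups (II)},
arXiv:1206.0429.

\bibitem{Lothaire}
M. Lothaire,
{\it Algebraic Combinatorics on Words},
Cambridge Univ. Press, 2002.

\bibitem{LW}
L. Louder and H. Wilton,
{\it Stackings and the $W$-cycles conjecture},
Canad. Math. Bull. {\bf 60} (2017), 604--612.

\bibitem{MKS}
W. Magnus, A. Karrass and D. Solitar,
{\it Combinatorial Group Theory},
Interscience, 1966.

\bibitem{Pride}
S. J. Pride,
{\it The isomorphism problem for two-generator one-relator groups with torsion is solvable},
Trans. Amer. Math. Soc. {\bf 227} (1977), 109--139.

\bibitem{Riley}
R. Riley,
{\it Algebra for Heckoid groups},
Trans. Amer. Math. Soc. {\bf 334} (1992), 389--409.

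\bibitem{Stallings}
J. R. Stallings,
{\it Topology of finite graphs},
Invent. Math. {\bf 71} (1983), 551--565.

\end{thebibliography}

\end{document}
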